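\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}

\theoremstyle{definition}
\newtheorem{prob}[thr]{Problem}

\theoremstyle{remark}
\newtheorem{obs}[thr]{Observation}

\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\begin{document}

\title[Field extensions shrink circuits almost quadratically]{Field extensions can shrink arithmetic circuits almost quadratically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every finite field, there are polynomials which need arithmetic circuits of size $s^{2-o(1)}$ but admit circuits of size $s$ over any infinite extension. For an extension of degree $m$, the largest possible saving is a factor of $m^{1+o(1)}$, so the standard simulation of the extension is essentially optimal. We also obtain integer polynomials with circuits of size $s$ over $\Q$ which need size $s^{3/2-o(1)}$ over $\Z$.
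\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring. An \textit{arithmetic circuit} of size $s$ over $R$ is a sequence of $s$ polynomials, called \textit{gates}, each of which is the sum, difference or product of two operands. An operand may be a variable, a constant from $R$, or an earlier gate. The \textit{complexity} $L_R(h)$ of a polynomial $h$ is the least size of a circuit whose last gate is $h$; variables and constants have complexity zero. This is the basic cost measure of algebraic complexity theory~\cite{Bur, BCS}.

Many constructions in this theory need constants which the ground field does not supply. This happens when one eliminates divisions over a small field~\cite{HY}, extracts a factor of a polynomial~\cite{BurFac}, or derives an identity test from a lower bound~\cite{And}. One then works in an extension of some degree $m$ and returns to the ground field by writing every gate in coordinates, see~\cite[Proposition~4.1]{Bur}. Even with fast multiplication, this simulation replaces a gate by at least $m$ gates.

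The simulation bounds the possible gain, but it does not tell us whether there is a gain. Hrube\v{s} and Yehudayoff~\cite{HY} asked if a polynomial can become easier to compute when its field of coefficients is extended. They showed that commutative extensions of an algebraically closed field are of no use, and that extensions of small degree are of limited use. This leaves open how much an extension can save over other fields. Could the factor $m$ be replaced by $\sqrt{m}$, or by $\log m$? Does a circuit of size $s$ over the algebraic closure always descend to a circuit of size $s^{1+o(1)}$? We show that both answers are negative, and we determine the largest saving, up to logarithmic factors, for every extension of finite fields.

To state the result, we take logarithms to the base two and write
$$\lambda(m)=\log(2m)\log\log(4m).$$
The letters $c,C$ stand for absolute positive constants. For any prime power $q$ and any $m\geqslant2$, the fields $\F=\mathbb{F}_q$ and $\E=\mathbb{F}_{q^m}$ satisfy
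\begin{equation}\label{eqratio}
\frac{c\,m}{\lambda(m)\log m}\leqslant\sup_h\frac{L_\F(h)}{L_\E(h)}\leqslant C\,m\,\lambda(m),
\end{equation}
where $h$ runs over the polynomials of nonzero complexity with coefficients in $\F$. The upper bound is the simulation mentioned above, and the lower bound comes from the following theorem.

\begin{thr}\label{thrfield}
Let $\F$ be a field with $q$ elements, let $m\geqslant2$ be an integer, and set $d=m\lceil\log m\rceil\lceil\log q\rceil$. Then some polynomial $h\in\F[x,y]$ satisfies

\noindent (I) $L_\F(h)\geqslant md/(15\log m)$;

\noindent (II) $L_\E(h)\leqslant C\,d\,\lambda(m)$ for every field $\E\supset\F$ with $m\leqslant[\E:\F]\leqslant\infty$.
\end{thr}

Dividing (I) by (II), we get the first inequality in~\eqref{eqratio}. If we fix $\F$ and let $m$ grow, then
\begin{equation}\label{eqquad}
L_\F(h)\geqslant m^2/15\qquad\mbox{and}\qquad L_\E(h)=O(m\log^2m\log\log m)
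\end{equation}
for all infinite fields $\E\supset\F$ at once, including the algebraic closure of $\F$ and the field $\F(t)$ of rational functions.

A related construction works in characteristic zero, where it separates any two different subrings of $\Q$. We denote by $\Z_{(p)}$ the ring of fractions with denominators prime to $p$.

\begin{thr}\label{thrring}
For any prime $p$ and integer $m\geqslant2$, some $h\in\Z[x,y]$ satisfies

\noindent (I) $L_\Z(h)\geqslant L_{\Z_{(p)}}(h)\geqslant m^3/(12\log m)$;

\noindent (II) $L_\Q(h)\leqslant L_{\Z[1/p]}(h)\leqslant C\,m^2(\lambda(m)+\log p)$.
\end{thr}

The closest earlier work is~\cite{HY}, which also shows that any polynomial becomes easy over a suitable \textit{noncommutative} extension. Situations in which an extension gives no advantage are studied in~\cite[Section~4.3]{BCS}. We know of no published example in which a field extension, or the passage from $\Z$ to $\Q$, reduces the size of unrestricted circuits by a polynomial factor. Our gaps are polynomial and our examples have exponential degree, so we do not decide whether Valiant's class $\mathrm{VP}$ is sensitive to algebraic extensions.

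\medskip

Both proofs store many coefficients in one constant. This idea is familiar from the computation of Boolean \textit{functions} by circuits with real constants~\cite{Gash, TV}, and for functions it is just as easy over finite fields: the coordinates of $u\in\mathbb{F}_{q^m}$ are linear combinations of $u,u^q,\ldots,u^{q^{m-1}}$. We need an identity of \textit{polynomials}, however, and the $q$th power of a gate changes its variables together with its constants. To compensate for this, we evaluate the same polynomial at $x,x^q,\ldots,x^{q^{m-1}}$ beforehand, and we use the fact that these $m$ evaluations together cost little more than a single one. Multipoint evaluation at such powers was used by von zur Gathen and Shoup~\cite{GS} in their factoring algorithm. The lower bounds are obtained by Shannon's counting argument~\cite{Sha}.

Section~2 contains the counting bound and the facts on fast arithmetic that we need. We prove Theorem~\ref{thrfield} in Section~3 and Theorem~\ref{thrring} in Section~4. In Section~5, we record two consequences and show that the exponent two in~\eqref{eqquad} is the best that our counting argument can give.

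\section{Counting and evaluation}

We begin with the source of all our lower bounds.

\begin{lem}\label{lemcount}
Let $\F$ be a field with $q$ elements, and let $N\geqslant3$. Among any $q^N$ different polynomials in $\F[x,y]$, there is a polynomial $h$ with
$$L_\F(h)\geqslant\frac{N\log q}{3\log(qN)}.$$
\end{lem}

\begin{proof}
Let $s$ be the largest complexity of the given polynomials. We have $s\geqslant1$ because $q^N>q+2$, and we may assume $s\leqslant N$. Setting the variables other than $x,y$ to zero and appending multiplications by one, we compute each of the given polynomials by a circuit in $x,y$ of size exactly $s$. A gate is specified by one of three operations and by two operands, with at most $s+q+1\leqslant qN$ choices for each. Therefore, $q^N\leqslant(3q^2N^2)^s\leqslant(qN)^{3s}$.
\end{proof}

For the upper bounds, we use the multiplication algorithm of Cantor and Kaltofen~\cite{CK} and the classical reductions of division and multipoint evaluation to multiplication~\cite{BM}; an exposition is given in~\cite[Chapters~8--10]{GG}. Over any commutative ring $A$, each of the following tasks is solved by a fixed sequence of additions, subtractions and multiplications applied to the input data and to integer constants. Polynomials in $A[z]$ are represented by their coefficients, and the implied constants are absolute.

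\smallskip

\noindent (a) The product of two polynomials of degree at most $m$ takes $O(m\lambda(m))$ operations.

\noindent (b) The remainder of a polynomial of degree less than $2m$ modulo a monic polynomial of degree $m$ takes $O(m\lambda(m))$ operations.

\noindent (c) Given $z_1,\ldots,z_m\in A$ and a polynomial $r$ of degree less than $m$, the product $(z-z_1)\cdots(z-z_m)$ and the values $r(z_1),\ldots,r(z_m)$ take $O(m\lambda(m)\log m)$ operations.

\smallskip

Let us recall why this gives the second inequality in~\eqref{eqratio}. We write $\E=\F[z]/(\mu)$ with $\mu$ monic of degree $m$, and we represent each gate of a circuit over $\E$ by its coordinates in the basis $1,z,\ldots,z^{m-1}$. By (a) and (b), a gate costs $O(m\lambda(m))$ operations over $\F$. If the last gate has coefficients in $\F$, then it equals its first coordinate.

\begin{lem}\label{lemeval}
Let $R$ be a commutative ring, let $d$ be a positive multiple of $m\geqslant2$, and let $g\in R[z]$ have degree less than $d$. Then $g(z_1),\ldots,g(z_m)$ appear as gates of one circuit over $R$ with variables $z_1,\ldots,z_m$ and size $O((d+m\log m)\lambda(m))$.
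\end{lem}

\begin{proof}
We take $A=R[z_1,\ldots,z_m]$ and compute $P=(z-z_1)\cdots(z-z_m)$ by (c). We write $g=\sum_{k<d/m}g_kz^{km}$ with $\deg g_k<m$. Starting from $r=0$, we replace $r$ by the remainder of $rz^m+g_k$ modulo $P$ for $k=d/m-1,\ldots,0$. By (b), this takes $O(d\lambda(m))$ operations in total. The final $r$ is congruent to $g$ modulo $P$, so $r(z_j)=g(z_j)$ for all $j$, and we compute these values by (c).
\end{proof}

\section{The fields $\F$ and $\E$}\label{secfield}

Let $\F,q,m,d$ be as in Theorem~\ref{thrfield}, and set $n=m-1$ and $Q=q^n$. We denote by $V$ the space of those polynomials in $\F[x,y]$ which have degree less than $d$ in $x$ and less than $m$ in $y$. The required polynomial $h$ will be the $Q$th power of an element of $V$.

The map $f\mapsto f^Q$ is injective, so there are $q^{md}$ such powers. We apply Lemma~\ref{lemcount} to them with $N=md\geqslant4$. Since $qN\leqslant q^2m^3$, we have $\log(qN)\leqslant5\log q\log m$, and hence one of these powers satisfies the item~(I). In the rest of the section, we show that $f^Q$ satisfies the item~(II) for \textit{every} $f\in V$.

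Let $\E$ be an extension of $\F$ of degree at least $m$. The polynomials $z^{q^k}-z$ with $1\leqslant k\leqslant n$ have at most $q+\ldots+q^n<q^m$ roots altogether, so some $\eta\in\E$ is a root of none of them. For $j\in\{0,\ldots,n\}$, we set
$$\eta_j=\eta^{q^j},\qquad\theta=\eta^Q,\qquad\theta_j=\theta^{q^j}=\eta_j^Q.$$
Raising to the power $q$ is injective on $\E$, so an equality $\eta_i=\eta_j$ with $i<j$ would imply $\eta^{q^{j-i}}=\eta$. Thus the $\eta_j$'s are pairwise different, and so are the $\theta_j$'s. We introduce the constants and the polynomial
$$c_j=\prod_{k\neq j}(\eta_j-\eta_k)^{-q^{n-j}}\in\E,\qquad g(z)=f(z,\theta)\in\E[z],$$
where $k$ ranges over $\{0,\ldots,n\}$. The $d$ coefficients of $g$ are the only constants in our circuit which depend on $f$. Finally, we define
$$a_j=c_j\,g\left(x^{q^{n-j}}\right),\qquad b_j=y^{q^{n-j}}-\theta.$$

\begin{lem}\label{lemident}
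In the ring $\E[x,y]$, we have
\begin{equation}\label{eqident}
f^Q=\sum_{j=0}^n a_j^{q^j}\prod_{k\neq j}b_k^{q^k}.
\end{equation}
\end{lem}

\begin{proof}
The map $u\mapsto u^q$ is a ring endomorphism of $\E[x,y]$ which fixes $\F$. Since the coefficients of $f$ lie in $\F$, we get $f(u,v)^{q^j}=f(u^{q^j},v^{q^j})$ for all $u,v\in\E[x,y]$. Therefore,
$$a_j^{q^j}=\frac{f(x^Q,\theta_j)}{\prod_{k\neq j}(\theta_j-\theta_k)},\qquad b_k^{q^k}=y^Q-\theta_k.$$
The polynomial $f(x^Q,w)$ has degree at most $n$ in $w$, so the Lagrange formula with the nodes $\theta_0,\ldots,\theta_n$ gives
$$f(x^Q,w)=\sum_{j=0}^nf(x^Q,\theta_j)\prod_{k\neq j}\frac{w-\theta_k}{\theta_j-\theta_k}.$$
We substitute $w=y^Q$ and use the equality $f(x^Q,y^Q)=f^Q$.
\end{proof}

Computing the powers in~\eqref{eqident} one at a time would take of the order of $m^2\log q$ gates, which is too many. A scheme similar to Horner's rule lets us share this work.

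\begin{lem}\label{lemhorner}
Given all the $a_j$'s and $b_j$'s, one can compute the right-hand side of~\eqref{eqident} with $O(m\log q)$ further gates.
\end{lem}

\begin{proof}
We set $A_n=a_n$, $B_n=b_n$ and, for $j=n-1,\ldots,0$,
$$A_j=a_jB_{j+1}^q+b_jA_{j+1}^q,\qquad B_j=b_jB_{j+1}^q.$$
Each step takes $O(\log q)$ gates by repeated squaring. Since the $q$th power is additive and multiplicative, a descending induction on $j$ gives
$$B_j=\prod_{k=j}^nb_k^{q^{k-j}},\qquad A_j=\sum_{i=j}^na_i^{q^{i-j}}\prod_{\substack{j\leqslant k\leqslant n\\k\neq i}}b_k^{q^{k-j}}.$$
In particular, $A_0$ is the required sum.
\end{proof}

It remains to assemble the circuit. The powers $x^{q^j}$ and $y^{q^j}$ with $j\leqslant n$ are computed successively with $O(m\log q)$ gates. Lemma~\ref{lemeval} provides the $m$ polynomials $g(x^{q^j})$ with $O((d+m\log m)\lambda(m))$ gates, and $2m$ more gates give all the $a_j$'s and $b_j$'s. By Lemmas~\ref{lemident} and~\ref{lemhorner},
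$$L_\E(f^Q)=O\bigl((d+m\log m)\lambda(m)+m\log q\bigr).$$
Both $m\log m$ and $m\log q$ are at most $d$, so the item~(II) holds, and Theorem~\ref{thrfield} is proved.

\section{The rings $\Z$ and $\Q$}

In this section, we store the data in the base $p$ digits of integer constants. To reach these digits, we use the operators
$$\varphi(u)=u(x^p),\qquad\delta(u)=\frac{\varphi(u)-u^p}{p}.$$
The first is a ring endomorphism of $\Z[x]$, and the second maps $\Z[x]$ to itself because $u(x^p)\equiv u^p$ modulo $p$. The operator $\delta$ is a $p$-derivation in the sense of Joyal~\cite{Joy} and Buium~\cite{Bui}. The triangular array below resembles the digit extraction for integers used in homomorphic encryption~\cite{HS}.

Let $G$ be the set of polynomials in $\Z[x]$ of degree less than $m^2$ with all coefficients in $\{0,\ldots,p^m-1\}$, so that $|G|=p^{m^3}$. For $g\in G$, we define
$$h_g=g+\delta(g)\,y+\ldots+\delta^{m-1}(g)\,y^{m-1}\in\Z[x,y],$$
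where $\delta^i$ is the $i$th iterate of $\delta$.

\begin{lem}\label{lemdiff}
The polynomials $h_g$ with $g\in G$ are pairwise different modulo $p$.
\end{lem}

\begin{proof}
For a nonzero $w\in\Z[x]$, let $\nu(w)$ be the largest $k$ for which $p^k$ divides all coefficients of $w$. Suppose that $u-v=p^kw$ with $k\geqslant1$ and $\nu(w)=0$. Then
$$\delta(u)-\delta(v)=p^{k-1}\left(\varphi(w)-w\left(u^{p-1}+u^{p-2}v+\ldots+v^{p-1}\right)\right).$$
The inner sum has $p$ terms, all congruent to $v^{p-1}$ modulo $p$, so it is divisible by $p$. Since $\nu(\varphi(w))=0$, we get $\nu(\delta(u)-\delta(v))=k-1$.

Now let $g,g'$ be different elements of $G$. Then $k=\nu(g-g')$ is less than $m$, and $k$ applications of the previous paragraph give $\nu(\delta^k(g)-\delta^k(g'))=0$. Thus the coefficients of $y^k$ in $h_g$ and $h_{g'}$ differ modulo $p$.
\end{proof}

Reduction modulo $p$ turns a circuit over $\Z_{(p)}$ into a circuit of the same size over $\mathbb{F}_p$. By Lemma~\ref{lemdiff}, we can apply Lemma~\ref{lemcount} to the reductions of the $h_g$'s with $q=p$ and $N=m^3$. Since $\log(pm^3)\leqslant4\log p\log m$, some $h_g$ satisfies the item~(I) of Theorem~\ref{thrring}. The next lemma gives the item~(II) and completes the proof.

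\begin{lem}
For all $g\in G$, we have $L_{\Z[1/p]}(h_g)=O(m^2(\lambda(m)+\log p))$.
\end{lem}

\begin{proof}
We compute the polynomials $u_{ij}=\varphi^j(\delta^i(g))$ for all $i,j\geqslant0$ with $i+j<m$. The first row of this array is $u_{0j}=g(x^{p^j})$. The powers $x^{p^j}$ take $O(m\log p)$ gates, and Lemma~\ref{lemeval} with $d=m^2$ then gives the whole row with $O(m^2\lambda(m))$ gates. Applying $\varphi^j$ to the definition of $\delta$, we get
$$u_{i+1,j}=p^{-1}\left(u_{i,j+1}-u_{ij}^p\right).$$
So each of the remaining entries takes $O(\log p)$ gates over $\Z[1/p]$, and there are fewer than $m^2$ of them. Finally, Horner's rule gives $h_g=\sum_iu_{i0}y^i$ with at most $2m$ gates.
\end{proof}

\section{Conclusion}

We have shown that the cost of returning from an extension of a finite field is, in the worst case, linear in the degree up to logarithmic factors, and that circuits over $\Q$ can be polynomially smaller than circuits over $\Z$. Let us note one consequence of each result.

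The \textit{approximative complexity} of $h$ is the least complexity over $\F(\varepsilon)$ of a polynomial whose coefficients are defined at $\varepsilon=0$ and which specializes to $h$ there~\cite{BurFac}. It does not exceed $L_{\F(\varepsilon)}(h)$. If this definition is applied to a finite field $\F$, then~\eqref{eqquad} gives an almost quadratic gap between the approximative and exact complexities. This argument says nothing about the corresponding gap over infinite fields.

In a circuit over $\Z[1/p]$, we can represent every gate as an integer polynomial divided by a known power of $p$, and each numerator is obtained from the earlier ones with at most three gates over $\Z$. So, for a fixed $p$, the polynomial $h$ in Theorem~\ref{thrring} has a multiple $p^kh$ with $L_\Z(p^kh)\leqslant m^{2+o(1)}$, although $L_\Z(h)\geqslant m^{3-o(1)}$.

Section~\ref{secfield} exhibits $2^{s^{2-o(1)}}$ polynomials over $\F$ which have complexity at most $s$ over the algebraic closure. There are not many more, so Lemma~\ref{lemcount} cannot produce a gap larger than quadratic.

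\begin{obs}
Fix a finite field $\F$ and a field $\E\supset\F$. The number of polynomials $h\in\F[x,y]$ with $L_\E(h)\leqslant s$ is $2^{O(s^2)}$.
\end{obs}

\begin{proof}
We replace each occurrence of a constant in a circuit of size $s$ by a new parameter. This leaves at most $(3(s+2)^2)^s$ circuits, each with at most $2s$ parameters. The last gate of such a circuit, viewed as a polynomial in $x,y$, has at most $(2^s+1)^2$ coefficients, and these have degree at most $2^s$ in the parameters. A specialization lying in $\F[x,y]$ is determined by which of the polynomials $\gamma-a$ vanish, where $\gamma$ runs over the coefficients and $a$ runs over $\F$. By~\cite{RBG}, a sequence of $t$ polynomials of degree at most $D$ in $k$ variables over any field has at most $\binom{tD+k}{k}\leqslant(tD+1)^k$ patterns of vanishing. We take $t=|\F|(2^s+1)^2$, $D=2^s$ and $k=2s$.
\end{proof}

A negative answer to the following question would therefore require a different way to prove lower bounds.

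\begin{prob}
Let $\E$ be the algebraic closure of a finite field $\F$. Is $L_\F(h)$ bounded by a polynomial in $L_\E(h)$ for all polynomials $h$ over $\F$?
\end{prob}

Our lower bounds rely on a homomorphism from the ring of constants onto a finite field, so they do not apply to infinite ground fields. In particular, we do not know if there is an $\alpha>1$ and a sequence of rational polynomials $h$ of growing complexity with $L_\Q(h)\geqslant L_{\mathbb{C}}(h)^\alpha$.

\end{document}
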